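\documentclass[a4paper,10pt]{article}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof of the classification of\\ random circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

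\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Doan, Lamb, Newman and Rasmussen that classifies i.i.d.\ random circle homeomorphisms up to topological conjugacy. The conjugacies come from one explicit series. Rigidity in the presence of a finite symmetry group comes from one expectation, which traces out a regular polygon.
\end{abstract}

\section{Introduction}

Two random maps driven by the same noise are topologically conjugate if a noise-dependent change of coordinates turns one into the other. The coordinates may depend on the entire past and future of the noise, so it is not obvious which features of a random map survive.

For orientation-preserving circle homeomorphisms with a connected noise space, this was settled by Doan, Lamb, Newman and Rasmussen \cite{DLNR}. Usually just two integers survive. However, a minimal system with a symmetry is determined up to a deterministic change of coordinates, and symmetries of order $2$ behave differently from those of higher order. Their proof, the only one of which we are aware, builds on Antonov's trichotomy \cite{Ant84} and on Malicet's theory of random walks on $\mathrm{Homeo}(\Sc)$ \cite{Mal17}, and proceeds through a study of the invariant measures of the skew product.

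Here we prove the full theorem using only martingale convergence, the Krylov--Bogolyubov theorem, and recurrence and ergodicity of the shift. There are two main simplifications.
\begin{itemize}
\item The series \eqref{series} turns the dynamics on the basin of each random attracting point into $u\mapsto u/2$. It replaces the construction of random fundamental domains, their perturbation and gluing, and the symmetrisation of conjugacies in \cite[Sections~3.3--3.5, 4.1 and 4.4]{DLNR}.
\item For a symmetry group of order $m$, averaging a root of unity over the future noise gives the identity \eqref{polygon}, in which a map $Q$ parametrises the regular $m$-gon. This map is injective if $m\geq3$ and identifies only $t$ with $-t$ if $m=2$, so the deterministic conjugacy can be read off. This replaces the combinatorics of triples, the Lusin argument and the exclusion of orientation-reversing maps in \cite[Sections~4.5 and 4.6]{DLNR}.
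\end{itemize}

Several ingredients are borrowed. From \cite{DLNR} we keep the plan of matching random attractors and repellers, the observation that the two matchings depend only on the past and only on the future respectively, and the idea of comparing two pasts against one future. Section~\ref{minsec} is a version of Antonov's martingale argument; see also \cite[Section~3]{GGKV} and \cite{New15}. The closest precedent for \eqref{polygon} is in \cite{GGKV}, where averaging over a random repeller recovers the stationary measure of an arc from translation numbers. Lemma~\ref{decay} is a splitting argument in the manner of \cite{DF66}, and Lemma~\ref{onesided} is a standard regularity argument of Liv\v{s}ic type \cite{Liv72}. The absolute value of \eqref{series} is a random Lyapunov function of the kind studied in \cite{AS01}.

Section~2 states the theorem and gives an example. Section~3 constructs the attractors and repellers, and Section~4 proves the theorem.

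\section{Results and examples}

\subsection{Random circle homeomorphisms}

The setting is that of \cite{DLNR}. Let $\Sc=\R/\Z$ and $\Z_m=\Z/m\Z$, and let $\nu$ be a fully supported Borel probability measure on a connected Polish space $\Delta$.

\begin{defi}\label{rch}
A family $\f=(f_\alpha)_{\alpha\in\Delta}$ in $\mathrm{Homeo}^+(\Sc)$ is a \emph{random circle homeomorphism} if
\begin{enumerate}[(i)]
\item $f_\alpha(x)$ is jointly continuous in $(\alpha,x)$;
\item every sequence $(x_n)_{n\in\Z}$ with $f_\alpha(x_n)=x_{n+1}$ for all $\alpha$ and $n$ is dense in $\Sc$.
\end{enumerate}
\end{defi}

A \emph{symmetry} of $\f$ is an element of $\mathrm{Homeo}^+(\Sc)$ of finite order at least $2$ that commutes with every $f_\alpha$. A closed set is \emph{$\f$-invariant} if every $f_\alpha$ maps it into itself, and \emph{$\f$-minimal} if it is minimal among the non-empty $\f$-invariant sets. Distinct minimal sets are disjoint, and by compactness every non-empty invariant set contains a minimal one.

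\begin{prop}\label{permute}
Suppose that $\Sc$ is not $\f$-minimal. Then the union $G$ of the $\f$-minimal sets consists of finitely many disjoint non-degenerate closed arcs. Label them anticlockwise as $G_i$, $i\in\Z_{k_\f}$. There is $l_\f\in\{0,\dots,k_\f-1\}$ with $f_\alpha(G_i)\subset G_{i+l_\f}$ for all $\alpha$ and $i$. If $k_\f=1$, then $\f$ has no symmetry.
\end{prop}

This is due to \cite{DLNR}; we give an elementary proof in Section~\ref{permsec}. When $\Sc$ is $\f$-minimal, we put $G=\Sc$, $k_\f=1$ and $l_\f=0$.

\subsection{Main result}

Let $\Omega=\Delta^\Z$ and $\PP=\nu^{\otimes\Z}$, write $\omega=(\alpha_n)_{n\in\Z}$, and let $\theta\omega=(\alpha_{n+1})_{n\in\Z}$. A \emph{conjugacy} from $\f$ to $\g$ is a family $(h_\omega)$ in $\mathrm{Homeo}(\Sc)$, with $\omega\mapsto h_\omega(x)$ measurable for each $x$, such that
\[ h_{\theta\omega}\circ f_{\alpha_0}=g_{\alpha_0}\circ h_\omega\qquad\text{almost surely.} \]
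If one exists, $\f$ and $\g$ have \emph{topologically conjugate dynamics}. If one exists with $h_\omega$ almost surely preserving orientation, they have \emph{orientationally conjugate dynamics}. They are \emph{deterministically topologically} (resp.\ \emph{orientationally}) \emph{conjugate} if a single $h$ in $\mathrm{Homeo}(\Sc)$ (resp.\ $\mathrm{Homeo}^+(\Sc)$) satisfies $h\circ f_\alpha=g_\alpha\circ h$ for all $\alpha$.

\begin{thm}[{\cite[Theorem~2.8]{DLNR}}]\label{MAIN}
Two random circle homeomorphisms $\f$ and $\g$ have orientationally conjugate dynamics precisely in the following cases:
\begin{enumerate}[(a)]
\item $k_\f=k_\g\geq2$ and $l_\f=l_\g$;
\item $k_\f=k_\g=1$ and neither has a symmetry;
\item $k_\f=k_\g=1$, $\f$ has a symmetry of order at least $3$, and the two are deterministically orientationally conjugate;
\item $k_\f=k_\g=1$, $\f$ has a symmetry of order $2$ and none of higher order, and the two are deterministically topologically conjugate.
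\end{enumerate}
They have topologically conjugate dynamics precisely in the following cases:
\begin{enumerate}[(a')]
\item $k_\f=k_\g\geq2$ and $l_\g\in\{l_\f,k_\f-l_\f\}$;
\item $k_\f=k_\g=1$ and neither has a symmetry;
\item $k_\f=k_\g=1$, $\f$ has a symmetry, and the two are deterministically topologically conjugate.
\end{enumerate}
\end{thm}

\subsection{An example}

The following variant of \cite[Example~2.10]{DLNR} separates cases (b), (c) and (d).

\begin{ex}
Let $\Delta=\Sc$ with Lebesgue measure, fix $m\geq1$, and set
\[ f_\alpha(x)=x+\tfrac1{2\pi m}\sin(2\pi mx)+\alpha,\qquad g_\alpha(x)=-f_\alpha(-x). \]
The circle is minimal for both. The maps $f_\alpha\circ f_0^{-1}$ and $g_\alpha\circ g_0^{-1}$ are the rotations by $\alpha$ and $-\alpha$. It follows that the symmetries are the non-trivial rotations by multiples of $\frac1m$, and that every deterministic conjugacy from $\f$ to $\g$ reverses orientation. So the dynamics are orientationally conjugate exactly when $m\leq2$.
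\end{ex}

\section{Preparations for the proof of the main result}

\subsection{Preliminaries}

We write $|\cdot|$ for Lebesgue measure on $\Sc$, $d$ for the usual distance, and $[x,y]$ and $]x,y[$ for the closed and open anticlockwise arcs from $x$ to $y$. The \emph{past} $\cF_-=\sigma(\alpha_n:n<0)$ and the \emph{future} $\cF_+=\sigma(\alpha_n:n\geq0)$ are independent. Measurability with respect to them is understood modulo null sets, and almost sure statements are taken to hold on a $\theta$-invariant set.

A \emph{word} of length $n\geq0$ is a composition of $n$ of the maps $f_\alpha$. For $n\geq0$ let
\[ \varphi_\f(n,\omega)=f_{\alpha_{n-1}}\circ\dots\circ f_{\alpha_0},\qquad \varphi_\f(-n,\omega)=f_{\alpha_{-n}}^{-1}\circ\dots\circ f_{\alpha_{-1}}^{-1}. \]
We omit the label $\f$ when there is no ambiguity. The family $\f^{-1}=(f_\alpha^{-1})$ also satisfies Definition~\ref{rch}, and $\varphi_\f(-n,\omega)$ is its $n$-th iterate along the reversed noise $(\alpha_{-1-i})_{i\in\Z}$. So results on the forward dynamics of $\f^{-1}$ describe the backward dynamics of $\f$.

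\begin{defi}
The \emph{repeller} $\cR_\f(\omega)$ is the set of $x\in\Sc$ such that $\inf_{n\geq0}|\varphi(n,\omega)J|>0$ for every open arc $J\ni x$. The \emph{attractor} $\cA_\f(\omega)$ is defined in the same way with $n\leq0$.
\end{defi}

Clearly $f_{\alpha_0}\cR(\omega)=\cR(\theta\omega)$ and $f_{\alpha_0}\cA(\omega)=\cA(\theta\omega)$. By uniform continuity, deterministic conjugacies (in particular, symmetries) respect both sets.

\begin{defi}
We call $\f$ \emph{north--south of order $m$} if there are $\cF_-$-measurable points $a_i$ and $\cF_+$-measurable points $r_i$, each family labelled anticlockwise by $i\in\Z_m$, such that almost surely:
\begin{enumerate}[(i)]
\item $\cA(\omega)=\{a_i(\omega)\}_i$ and $\cR(\omega)=\{r_i(\omega)\}_i$ are disjoint $m$-point sets that alternate round the circle;
\item $|\varphi(n,\omega)J|\to0$ as $n\to+\infty$ for every closed arc $J$ disjoint from $\cR(\omega)$, and as $n\to-\infty$ for every closed arc $J$ disjoint from $\cA(\omega)$.
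\end{enumerate}
\end{defi}

We will show that every $\f$ is either north--south or deterministically conjugate to a family of rotations.

\subsection{Proof of Proposition~\ref{permute}}\label{permsec}

Let $W_n(C)$ be the union of the images of $C\subset\Sc$ under all words of length $n$. Since $\Delta$ is connected, $W_n(C)$ is connected whenever $C$ is.

\begin{lemma}\label{arcs}
There is $\delta>0$ such that every non-empty $\f$-invariant set contains an arc of length $\delta$.
\end{lemma}

\begin{proof}
We may assume that $\Sc$ is not minimal. The function $D(x)=\sup_n\operatorname{diam}W_n(\{x\})$ is lower semicontinuous, and its zero set is closed and invariant. Suppose that this set contains a minimal set $M$. All the $f_\alpha$ agree on $M$, so by minimality they map $M$ onto itself. A two-sided orbit in $M\neq\Sc$ then contradicts Definition~\ref{rch}(ii). Hence $D$ has no zero, and we can choose $0<\delta<\min D$. An invariant set containing $x$ contains all the connected sets $W_n(\{x\})$, and one of them has diameter greater than $\delta$.
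\end{proof}

\begin{proof}[Proof of Proposition~\ref{permute}]
By Lemma~\ref{arcs} there are finitely many minimal sets, and each minimal set $M$ has a component $C$ with non-empty interior. By minimality some $W_q(C)$ with $q\geq1$ meets $C$, and so lies in $C$. Thus $M$ is the union of the closures of $W_0(C),\dots,W_{q-1}(C)$, which are non-degenerate arcs. This proves the first claim.

Each connected set $W_1(G_i)$ lies in one component $G_{\pi(i)}$. By minimality $W_1(G)$ is dense in $G$, so $\pi$ is a permutation. It preserves cyclic order, so it is a translation of $\Z_{k_\f}$.

Finally, a symmetry maps $G$ onto itself. If $G$ were a single arc, the symmetry would fix its endpoints and, having finite order, would be the identity.
\end{proof}

\begin{cor}\label{inverse}
For any $\f$, a non-empty $\f^{-1}$-invariant set $Y\subset G$ must equal $\Sc$.
\end{cor}

\begin{proof}
By Lemma~\ref{arcs} for $\f^{-1}$, the interior $Y^\circ$ is non-empty, so it meets an $\f$-minimal set $M$. Since $f_\alpha^{-1}(Y^\circ)\subset Y^\circ$ for all $\alpha$, the set $M\setminus Y^\circ$ is $\f$-invariant, hence empty. So $M\subset Y^\circ\subset G^\circ$, and $M$ cannot be a union of the arcs $G_i$ of Proposition~\ref{permute}. Therefore $M=Y=\Sc$.
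\end{proof}

\subsection{Attractors and repellers of non-minimal random circle homeomorphisms}

\begin{lemma}\label{decay}
Let $K$ be an $\f$-invariant set containing no non-empty $\f^{-1}$-invariant set. Then $\sup_y\PP(y\in\varphi(n,\cdot)K)\to0$ exponentially as $n\to+\infty$, and $|\varphi(n,\omega)K|\to0$ almost surely and in mean.
\end{lemma}

\begin{proof}
The function $p_n(y)=\PP(y\in\varphi(n,\cdot)K)$ is upper semicontinuous by Fatou's lemma, and non-increasing in $n$ by invariance. For each $y$, the hypothesis gives a word $w$ with $w^{-1}(y)\notin K$. As $\nu$ has full support, $p_n(y)<1$ for some $n$. By compactness, $\max p_N<1$ for some $N$.

For words $w$ and $w'$, the relation $y\in ww'K$ implies both $y\in wK$ and $w^{-1}(y)\in w'K$. By independence, $\max p_{n+N}\leq\max p_n\cdot\max p_N$, which gives exponential decay. Integrating over $y$ gives $\E\sum_n|\varphi(n,\cdot)K|<\infty$.
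\end{proof}

\begin{prop}\label{nonmin}
Suppose that $\Sc$ is not $\f$-minimal, and let $H_i$ be the closure of the gap from $G_{i-1}$ to $G_i$. Then $\f$ is north--south of order $k_\f$, with $a_i\in G_i^\circ$, $r_i\in H_i$ and $f_{\alpha_0}(a_i(\omega))=a_{i+l_\f}(\theta\omega)$.
\end{prop}

\begin{proof}
Write $l=l_\f$ and $H=\bigcup_iH_i$. Proposition~\ref{permute} gives $f_\alpha^{-1}(H_{i+l})\subset H_i$. Lemma~\ref{decay} applies to $(\f,G)$ by Corollary~\ref{inverse}, and to $(\f^{-1},H)$ because $H$ contains no $\f$-minimal set. The arcs
\[ G_i^n(\omega)=\varphi(-n,\omega)^{-1}G_{i-nl},\qquad H_i^n(\omega)=\varphi(n,\omega)^{-1}H_{i+nl}\qquad(n\geq0) \]
decrease with $n$, and their expected lengths tend to $0$ because $\varphi(\mp n,\cdot)^{-1}$ has the law of $\varphi(\pm n,\cdot)$. So they shrink almost surely to points $a_i(\omega)\in G_i$ and $r_i(\omega)\in H_i$, which have the required measurability and equivariance. Lemma~\ref{decay} also gives $\PP(a_i=y)=0$ for every $y$. Hence $a_i\in G_i^\circ$ almost surely, and the points alternate.

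A closed arc that misses every $r_i(\omega)$ misses $\bigcup_iH_i^n(\omega)$ for some $n$. Then $\varphi(n,\omega)$ maps it into $G$, and the lengths of its later images tend to $0$ by Lemma~\ref{decay}. An open arc containing $r_i(\omega)$ contains $H_i^n(\omega)$ for all large $n$, so its $n$-th image contains $H_{i+nl}$. Thus $\cR(\omega)=\{r_i(\omega)\}_i$. The same argument in backward time, with $G$ and $H$ exchanged, deals with $\cA(\omega)$.
\end{proof}

\subsection{Attractors and repellers of minimal random circle homeomorphisms}\label{minsec}

\begin{prop}\label{min}
Suppose that $\Sc$ is $\f$-minimal. After a deterministic orientation-preserving change of coordinates, one of the following holds.
\begin{enumerate}[(A)]
\item Every $f_\alpha$ is a rotation. In this case $\cA(\omega)=\cR(\omega)=\Sc$, and $\f$ has symmetries of all orders.
\item For some $m\geq1$, the symmetries of $\f$ are the non-trivial rotations by multiples of $\frac1m$, and $\f$ is north--south of order $m$ with $a_i=a+\frac im$ and $r_i=r+\frac im$. Here $r$ is uniformly distributed on $[0,\frac1m]$, and the law of $a$ is atomless with support $[0,\frac1m]$.
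\end{enumerate}
\end{prop}

\begin{proof}
\emph{Coordinates.} By Corollary~\ref{inverse}, $\Sc$ is also $\f^{-1}$-minimal. The Krylov--Bogolyubov theorem gives a probability measure $\rho$ with $\rho(B)=\int\rho(f_\alpha B)\,\nu(d\alpha)$ for all Borel sets $B$. Its support is $\f^{-1}$-invariant, hence equal to $\Sc$. It has no atoms, since those of largest mass would form a finite $\f$-invariant set. Using $\rho([0,x])$ as the coordinate, we may assume that $\rho$ is Lebesgue measure. Let $\Gamma\supset\Z$ be the closed group of those $t\in\R$ for which rotation by $t$ commutes with every $f_\alpha$. If $\Gamma=\R$ we have (A), so assume that $\Gamma=\frac1m\Z$.

\emph{Limiting lengths lie in $\Gamma$.} For $z\in\Sc$ and $t\in[0,1]$, let $\ell_n(z,t)=|\varphi(n,\cdot)[z,z+t]|$, where $[z,z+1]$ means $\Sc$. By the choice of coordinates, $X_n(t)=\ell_n(0,t)$ is a bounded martingale. It converges almost surely and in $L^1$ to a limit $X(t)$ with mean $t$. Consider the continuous function
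\[ V(s)=\min_{z\in\Sc}\ \sum_{j\geq1}2^{-j}\,\E\bigl|\ell_j(z,s)-s\bigr|,\qquad s\in[0,1]. \]
If $V(s)=0$, there is $z$ with $w(z+s)=w(z)+s$ for every word $w$. Then $f_\alpha(x+s)=f_\alpha(x)+s$ at all points $x=w(z)$. These are dense, so $s\in\Gamma$. Now conditioning on $\alpha_0,\dots,\alpha_{n-1}$ gives
\[ \E\,V(X_n(t))\leq\sum_{j\geq1}2^{-j}\,\E\bigl|X_{n+j}(t)-X_n(t)\bigr|\longrightarrow0. \]
Hence $V(X(t))=0$, and so $X(t)\in\Gamma$, almost surely.

\emph{The repeller.} Words map arcs of length $\frac1m$ to arcs of length $\frac1m$. So on the rationals of $[0,\frac1m]$, the function $X$ is almost surely non-decreasing with values in $\{0,\frac1m\}$. Let $r$ be the point at which it jumps. This point is $\cF_+$-measurable, and it is uniformly distributed because $\PP(X(t)=\frac1m)=mt$. For rationals $s,t$ with $0<s<r<t<\frac1m$, we have
\[ |\varphi(n,\omega)[s,t]|\to\tfrac1m,\qquad|\varphi(n,\omega)[t,s+\tfrac1m]|\to0, \]
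and likewise for the translates of these arcs by $\Gamma$. Thus $\cR(\omega)=r+\frac1m\Z$, and closed arcs disjoint from this set are contracted.

\emph{The symmetries.} A symmetry $\tau$ preserves $\cR(\omega)$, so $\tau(x)-x\in\frac1m\Z$ for Lebesgue-almost every $x$. By continuity, $\tau$ is a rotation by a multiple of $\frac1m$.

\emph{The attractor.} Apply the preceding steps to $\f^{-1}$, in its own coordinates. It has the same $m-1$ symmetries as $\f$, so (A) does not occur. We find that $\cA(\omega)$ is an $\cF_-$-measurable orbit of the symmetry group, and that closed arcs disjoint from it are contracted in backward time. Moreover, it contains a given point with probability $0$ and meets a given open arc with positive probability. These statements do not depend on the coordinates, so $\cA(\omega)=a+\frac1m\Z$ with $a$ as in (B). Since $a$ and $r$ are independent, the cosets $\cA(\omega)$ and $\cR(\omega)$ are almost surely disjoint, and therefore alternate.
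\end{proof}

\section{Proof of the main result}

\subsection{Construction of conjugacies}

\begin{prop}\label{extend}
Let $\f$ and $\g$ be north--south of order $m$. Suppose that for some measurable $S\colon\Omega\to\Z_m$, the bijections $\sigma_\omega\colon a_i^\f(\omega)\mapsto a^\g_{i+S(\omega)}(\omega)$ satisfy $\sigma_{\theta\omega}\circ f_{\alpha_0}=g_{\alpha_0}\circ\sigma_\omega$ on $\cA_\f(\omega)$ almost surely. Then $\f$ and $\g$ have orientationally conjugate dynamics.
\end{prop}

\begin{proof}
We first linearise $\f$. Choose $\varepsilon>0$ with $\PP(d(\cA,\cR)>2\varepsilon)>0$, and call $n\in\Z$ \emph{good} if $d(\cA(\theta^n\omega),\cR(\theta^n\omega))>2\varepsilon$. By ergodicity, there are almost surely infinitely many good $n$ of each sign.

The \emph{basin} of $a\in\cA(\omega)$ is the component of $\Sc\setminus\cR(\omega)$ containing $a$, ordered anticlockwise. For $x$ in this basin, let $I_\omega(x)$ be the closed subarc of the basin between $a$ and $x$, and define
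\begin{equation}\label{series}
u_\omega(x)=\pm\sum_{n\in\Z}2^n\max\bigl\{|\varphi(n,\omega)I_\omega(x)|-\varepsilon,\ 0\bigr\},
\end{equation}
with the sign $+$ if $x$ comes after $a$, and $-$ otherwise. Since $f_{\alpha_0}I_\omega(x)=I_{\theta\omega}(f_{\alpha_0}(x))$, shifting the index gives
\begin{equation}\label{half}
u_{\theta\omega}(f_{\alpha_0}(x))=\tfrac12u_\omega(x).
\end{equation}
We claim that $u_\omega$ is an increasing homeomorphism from each basin onto $\R$. We have $u_\omega(a)=0$, and we treat the half $[a,r[$ of the basin, where $r\in\cR(\omega)$; the other half is symmetric. Every term of the series is continuous and non-decreasing on $[a,r[$.
\begin{itemize}
\item \emph{Continuity.} For $x\in[a,r[$, the arc $[a,x]$ is contracted in forward time, so the terms with large $n$ vanish on it. The $n$-th term is at most $2^n$, so the series converges uniformly on $[a,x]$.
\item \emph{Strict monotonicity.} For $x\in\;]a,r[$, the arc $[x,r]$ is contracted in backward time, whereas $|\varphi(n,\omega)[a,r]|>2\varepsilon$ for good $n$. So some term is positive at $x$. That term is strictly smaller at every point of $[a,x[$.
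\item \emph{Unboundedness.} For good $n$, the $n$-th term exceeds $2^n\varepsilon$ when $x$ is close to $r$, and there are arbitrarily large good $n$.
\end{itemize}
This proves the claim.

Linearise $\g$ in the same way. Let $h_\omega$ map the basin of each $a\in\cA_\f(\omega)$ onto the basin of $\sigma_\omega(a)$ by $(u^\g_\omega)^{-1}\circ u^\f_\omega$. Consecutive basins go to consecutive basins, so $h_\omega$ extends to an element of $\mathrm{Homeo}^+(\Sc)$. It is measurable in $\omega$, being built from measurable families of increasing homeomorphisms and their inverses. (On the exceptional null set, take the identity.) By \eqref{half} and the hypothesis on $\sigma_\omega$, the points $h_{\theta\omega}(f_{\alpha_0}(x))$ and $g_{\alpha_0}(h_\omega(x))$ lie in the same basin and have the same coordinate $u^\g_{\theta\omega}$ whenever $x\notin\cR_\f(\omega)$. So they coincide for these $x$, and by continuity for all $x$.
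\end{proof}

\subsection{Invariants of conjugacy}

In this subsection and the next, $(h_\omega)$ is an orientation-preserving conjugacy from $\f$ to $\g$.

\begin{lemma}\label{preserve}
Almost surely, $h_\omega\cR_\f(\omega)=\cR_\g(\omega)$ and $h_\omega\cA_\f(\omega)=\cA_\g(\omega)$.
\end{lemma}

\begin{proof}
The map $\omega\mapsto h_\omega$ is measurable into the separable metric space $C(\Sc,\Sc)$. By Poincar\'e recurrence, almost surely $h_{\theta^n\omega}\to h_\omega$ uniformly along some sequence $n\to+\infty$. By Propositions~\ref{nonmin} and \ref{min}, every $x\notin\cR_\f(\omega)$ lies in an open arc $J$ with $|\varphi_\f(n,\omega)J|\to0$. Along the sequence,
\[ |\varphi_\g(n,\omega)h_\omega J|=|h_{\theta^n\omega}\varphi_\f(n,\omega)J|\to0, \]
so $h_\omega(x)\notin\cR_\g(\omega)$. Exchanging $\f$ and $\g$ gives the first equality, and reversing time gives the second.
\end{proof}

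\begin{lemma}\label{onesided}
Let $\kappa$ be a measurable function from $\Omega$ to $\Sc$ or to $\Z_m$. If $\kappa-\kappa\circ\theta$ is $\cF_+$-measurable, then so is $\kappa$. If $\kappa-\kappa\circ\theta^{-1}$ is $\cF_-$-measurable, then so is $\kappa$. Consequently, if $\kappa\circ\theta-\kappa$ depends only on $\alpha_0$, it vanishes almost surely.
\end{lemma}

\begin{proof}
Regard $\Z_m$ as a subgroup of $\Sc$, and let $\psi=e^{2\pi\mathrm{i}\kappa}$. In the first case, for $n\geq0$ the ratio of $\psi$ to $\psi\circ\theta^n$ is $\cF_+$-measurable and has modulus $1$. So these two functions are at the same $L^2$-distance from $L^2(\cF_+)$. For $\psi\circ\theta^n$ this distance tends to $0$, since $\psi$ is an $L^2$-limit of functions of finitely many coordinates. Hence $\psi\in L^2(\cF_+)$. The second case is symmetric. In the last case both apply, so $\kappa$ is independent of itself and hence constant.
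\end{proof}

\begin{cor}\label{shifts}
If $\f$ is north--south of order $m$, then so is $\g$, and almost surely
\[ h_\omega(a_i^\f)=a^\g_{i+S},\qquad h_\omega(r_i^\f)=r^\g_{i+T}\qquad(i\in\Z_m), \]
where $S$ is $\cF_-$-measurable and $T$ is $\cF_+$-measurable.
\end{cor}

\begin{proof}
By Lemma~\ref{preserve}, $\cR_\g(\omega)$ has $m$ points, so $\g$ is north--south of order $m$ by Propositions~\ref{nonmin} and \ref{min}. The shifts $S$ and $T$ exist because $h_\omega$ preserves cyclic order. For the same reason $f_{\alpha_0}(r_i^\f(\omega))=r^\f_{i+c_\f(\omega)}(\theta\omega)$ for some $c_\f(\omega)\in\Z_m$, and this relation shows that $c_\f$ is $\cF_+$-measurable. The conjugacy equation gives $T-T\circ\theta=c_\f-c_\g$, so Lemma~\ref{onesided} applies. Reversing time gives the claim for $S$.
\end{proof}

\subsection{Rigidity in the degenerate case}

\begin{prop}\label{rotations}
If $f_\alpha(x)=x+s(\alpha)$ and $g_\alpha(x)=x+s'(\alpha)$ for all $\alpha$ and $x$, then $\f=\g$.
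\end{prop}

\begin{proof}
Let $\kappa(\omega)=\int_0^1(\tilde h_\omega(x)-x)\,dx$ modulo $1$, where $\tilde h_\omega\colon\R\to\R$ is any lift of $h_\omega$. The integrand is $1$-periodic, so the equation $h_{\theta\omega}(x+s(\alpha_0))=h_\omega(x)+s'(\alpha_0)$ gives $\kappa(\theta\omega)-\kappa(\omega)=s'(\alpha_0)-s(\alpha_0)$. By Lemma~\ref{onesided}, $s=s'$ almost everywhere, and hence everywhere by continuity.
\end{proof}

\begin{prop}\label{rigid}
Let $\f$ be as in Proposition~\ref{min}(B), with $m\geq2$. Then $\f$ and $\g$ are deterministically topologically conjugate. If $m\geq3$, they are deterministically orientationally conjugate.
\end{prop}

\begin{proof}
Write $\omega=(p,q)$, where $p$ is the past of the noise and $q$ is its future. By Corollary~\ref{shifts}, the points
\[ x=a_0^\f\qquad\text{and}\qquad y=h_\omega(x)=a^\g_S \]
depend only on $p$. Let $N_\f(z,q)\in\Z_m$ be the index $j$ for which $z\in[r^\f_j(q),r^\f_{j+1}(q)[$, and define $N_\g$ likewise. As $h_\omega$ preserves orientation, $N_\g(y,q)=N_\f(x,q)+T(q)$. Take a second past $p'$, independent of $(p,q)$, with corresponding points $x'$ and $y'$. Subtraction eliminates $T$:
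\begin{equation}\label{count}
N_\f(x,q)-N_\f(x',q)=N_\g(y,q)-N_\g(y',q)\qquad\text{almost surely.}
\end{equation}

Let $\zeta=e^{2\pi\mathrm{i}/m}$, and define $Q\colon\Sc\to\mathbb{C}$ by
\[ Q\bigl(\tfrac{j+s}{m}\bigr)=(1-s)\zeta^j+s\zeta^{j+1}\qquad(j\in\Z,\ 0\leq s<1). \]
We have $N_\f(z,q)=\lfloor m(z-r(q))\rfloor$ modulo $m$, with $r$ uniform on $[0,\frac1m]$. So if $z-z'=\frac{j+s}m$, then $N_\f(z,q)-N_\f(z',q)$ equals $j$ with probability $1-s$ and $j+1$ with probability $s$. Writing $\E_q$ for the average over $q$, we get
\begin{equation}\label{average}
\E_q\,\zeta^{N_\f(z,q)-N_\f(z',q)}=Q(z-z')\qquad\text{for all }z,z'\in\Sc.
\end{equation}

Suppose that $\Sc$ is not $\g$-minimal. With the labelling of Proposition~\ref{nonmin}, the right side of \eqref{count} is $S(p)-S(p')$, which does not depend on $q$. Then $Q(x-x')$ has modulus $1$, so $x-x'\in\frac1m\Z$ almost surely. This is impossible, since $x$ and $x'$ are independent with atomless law.

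So $\Sc$ is $\g$-minimal, and after changing coordinates we may assume that $\g$ is also as in Proposition~\ref{min}(B). Then \eqref{average} holds for $\g$ too, and \eqref{count} yields
\begin{equation}\label{polygon}
Q(x-x')=Q(y-y')\qquad\text{almost surely.}
\end{equation}
\begin{itemize}
\item If $m\geq3$, then $Q$ runs once round a regular $m$-gon and is injective. So $y-x=y'-x'$ almost surely, and by independence $y-x$ is constant. Thus $y=\eta(x)$ almost surely for a deterministic rotation $\eta$.
\item If $m=2$, then $Q(t)=1-4d(t,0)$. By continuity, $d(x_1,x_2)=d(y_1,y_2)$ for all $(x_1,y_1)$ and $(x_2,y_2)$ in the support of the law of $(x,y)$. Fix two such pairs with $0<d(x_1,x_2)<\frac12$, and an isometry $\eta(z)=b\pm z$ taking $x_1,x_2$ to $y_1,y_2$. A point of $\Sc$ is determined by its distances to $y_1$ and $y_2$, so $y=\eta(x)$ almost surely.
\end{itemize}
In both cases $\eta$ commutes with rotation by $\frac1m$. Since $h_\omega(x+\frac im)=y+\frac im$, we have $h_\omega=\eta$ on $\cA_\f(\omega)$ almost surely. The conjugacy equation therefore gives
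\[ \eta(f_{\alpha_0}(a_i^\f))=g_{\alpha_0}(\eta(a_i^\f))\qquad(i\in\Z_m) \]
almost surely. As $\alpha_0$ is independent of $a_i^\f$, the supports of the laws of the pairs $(\alpha_0,a_i^\f)$ cover $\Delta\times\Sc$. By continuity, $\eta\circ f_\alpha=g_\alpha\circ\eta$ for every $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{MAIN}}

\emph{Sufficiency.} In case (a), Proposition~\ref{nonmin} lets us apply Proposition~\ref{extend} with $S=0$. In case (b), both systems are north--south of order $1$ by Propositions~\ref{nonmin} and \ref{min}, and again $S=0$ works. Case (c) is immediate. In case (d), the circle is minimal for both systems by Proposition~\ref{permute}, so both are north--south of order $2$ by Proposition~\ref{min}. The deterministic conjugacy restricts to equivariant bijections $\sigma_\omega\colon\cA_\f(\omega)\to\cA_\g(\omega)$. Every permutation of $\Z_2$ is a translation, so Proposition~\ref{extend} applies.

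\medskip\noindent
\emph{Necessity.} Let $\f$ and $\g$ have orientationally conjugate dynamics. If neither is north--south, then both fall under Proposition~\ref{min}(A), and Proposition~\ref{rotations} gives (c). Otherwise, by Corollary~\ref{shifts}, both are north--south of the same order $m$.
\begin{itemize}
\item If $m=1$, then Propositions~\ref{permute}, \ref{nonmin} and \ref{min} give (b).
\item If $m\geq2$ and the circle is minimal for neither system, then $k_\f=k_\g=m$. With the labelling of Proposition~\ref{nonmin}, the conjugacy equation gives $S\circ\theta-S=l_\g-l_\f$ in $\Z_m$. Lemma~\ref{onesided} now gives (a).
\item If $m\geq2$ and the circle is minimal for one of them, apply Proposition~\ref{rigid} with that system in the role of $\f$. Deterministic conjugacy preserves minimality and the orders of symmetries, so we obtain (c) if $m\geq3$ and (d) if $m=2$.
\end{itemize}

\noindent
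\emph{Topological conjugacy.} The orientation of a conjugacy is $\theta$-invariant, hence almost surely constant. So $\f$ and $\g$ have topologically conjugate dynamics exactly when one of (a)--(d) holds for $(\f,\g)$ or for $(\f,\bar\g)$, where $\bar g_\alpha(x)=-g_\alpha(-x)$. Passing from $\g$ to $\bar\g$ preserves $k_\g$ and the orders of symmetries, negates $l_\g$ modulo $k_\g$, and switches the orientation of deterministic conjugacies from $\f$. This gives (a')--(c'). \qed

\begin{rmk}
Connectedness of $\Delta$ was used only in Section~\ref{permsec}, and for minimal systems only to obtain minimality of the inverse. So the theorem also holds for disconnected Polish $\Delta$, for instance a finite set, provided that $\Sc$ is minimal for each of $\f$, $\f^{-1}$, $\g$ and $\g^{-1}$.
\end{rmk}

\end{document}
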